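# Sharp redundancy and head-spacing bounds for racetrack memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary codes of length $n$ that correct $k$ deletions in a racetrack memory with $m$ heads, for fixed $k$ and $m$. For $m\le k<2m$ we show that the optimal redundancy is $\log\log n+O(1)$. For $2m\le k<4m$ it is $(1+o(1))\log n$. For $k>m$, the best previous constructions in these ranges used about $4k\log\log n$, $4\log n$ and $6\log n$ bits. For every $k\ge 2m$ we lower the coefficient of $\log n$ from $2\lfloor k/m\rfloor$ to at most $\lfloor k/m\rfloor-1$. All our codes work with adjacent heads at distance $(1+o(1))(\log n)/(m-1)$. In particular, $k+1$ heads correct $k$ deletions with $o(1)$ redundant bits at spacing $(1+o(1))(\log n)/k$. This spacing is asymptotically optimal, and is $k^2$ times smaller than in the theorem of Chee, Kiah, Vardy, Vu and Yaakobi.

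## 1. Introduction

### 1.1 The model

Logarithms are to base 2, intervals are sets of consecutive integers, and $[n]=\{1,\dots,n\}$. Throughout, $m\ge2$ and $k\ge1$ are fixed, $n$ is sufficiently large, and
$$e=\lfloor k/m\rfloor .$$
Implied constants may depend on all fixed parameters.

We use the model of [1], as formalized in [3]. The heads have offsets $0=s_0<\dots<s_{m-1}=\sigma$. We call $\sigma$ the *span*. The heads have *spacing* $t$ if $s_j=jt$ for all $j$.

An error pattern is a set $D\subseteq[n-\sigma]$ with $|D|\le k$. When $x\in\{0,1\}^n$ is stored, head $j$ outputs $x$ with the positions $D+s_j$ deleted. Distinct words $x,x'$ are *confusable* if there are patterns $D,D'$ for which every head gives the same output on $(x,D)$ as on $(x',D')$. An *$m$-head $k$-deletion code* is a set $C\subseteq\{0,1\}^n$ with no confusable pair. Its *redundancy* is $n-\log|C|$.

### 1.2 Previous results

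Chee, Kiah, Vardy, Vu and Yaakobi [1] showed that $k+1$ heads correct $k$ deletions with at most one redundant bit, and that $k$ heads do so with $\log n+O(1)$ bits. Their arXiv version states this for spacing $k\log n+O(1)$. The journal version, as restated in [3, Lemma 6], uses spacing $(\binom k2+1)\log n+O(1)$.

Chee, Gabrys, Vardy, Vu and Yaakobi [2] reduced the redundancy for $k=m$ to $\log\log n+O(1)$.

The best bounds we know of for $k>m$ are due to Sima and Bruck [3, Theorems 1 and 2]. Their redundancy is $(4k+o(1))\log\log n$ for $m\le k<2m$, and $(2e+o(1))\log n$ for $k\ge2m$. Their spacing has order $k^2\log n$, and they also treat insertions. For $k\ge 2m$ and span $n^{o(1)}$, they prove the lower bound $(\lfloor e/2\rfloor-o(1))\log n$. (Their arXiv abstract prints this coefficient as $e$. Their Theorem 1 has $\lfloor e/2\rfloor$, and Theorem 1(c) below shows that $e$ is not a valid coefficient.)

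Two recent papers are related but do not improve these bounds. Ye and Ge [4] treat adjacent heads, where the redundancy is much higher. En Gad's single-head codes [5], used in the reduction of [1], would give the coefficient $2(k-m)+1$.

### 1.3 New results

**Theorem 1.** Fix $A>1$, and let the heads have spacing $t$, where
$$\log n+7km\log\log n\ \le\ (m-1)t\ \le\ A\log n. \tag{1}$$
There is an $m$-head $k$-deletion code with redundancy at most

- **(a)** $o(1)$, if $k<m$;
- **(b)** $\log\log n+O(1)$, if $m\le k<2m$;
- **(c)** $(e-1)\log n+O(\log\log n)$, if $k\ge2m$;
- **(d)** $\log n+O(\sqrt{\log n\,\log\log n})$, if $3m\le k<4m$.

These codes also correct any combination of at most $k$ deletions and insertions. They can be constructed, encoded and decoded in time polynomial in $n$.

Let $A_q(N,d)$ be the largest size of a $q$-ary code of length $N$ and Hamming distance at least $d$. Put $r_q(N,d)=\log\big(q^N/A_q(N,d)\big)$.

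**Theorem 2.** For any placement of the heads with $\sigma\le n/4$, every $m$-head $k$-deletion code has redundancy at least

- **(i)** $\log n-\sigma-5$;
- **(ii)** $\log\log n-O(1)$, if $k\ge m$;
- **(iii)** $r_q(\lceil\gamma n\rceil,e+1)-1$, for every fixed $q\ge2$ and some $\gamma=\gamma(q,m)>0$. In particular, the redundancy is at least $\lfloor e/2\rfloor\log n-O(1)$.

The table compares leading terms.

| Range | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| $k=m$ | $\log\log n$ [2] | $\log\log n$ | $\log\log n$ |
| $m<k<2m$ | $4k\log\log n$ [3] | $\log\log n$ | $\log\log n$ |
| $2m\le k<3m$ | $4\log n$ [3] | $\log n$ | $\log n$ |
| $3m\le k<4m$ | $6\log n$ [3] | $\log n$ | $\log n$ |
| $k\ge4m$ | $2e\log n$ [3] | $(e-1)\log n$ | $\lfloor e/2\rfloor\log n$ |

Thus the optimal redundancy is determined up to an additive constant for $k<2m$, and up to a factor $1+o(1)$ for $2m\le k<4m$.

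Part (i) of Theorem 2 is a routine packing bound. It shows that the smallest spacing allowed by (1) is asymptotically optimal for the redundancies in (a) and (b). For $(m,k)=(2,1)$, the spacing in [1] was already optimal. The coefficient $\lfloor e/2\rfloor$ in (iii) is due to [3]. What is new there is the reduction from every alphabet, the error term, and the range of $\sigma$.

**Limitations.** We do not determine the coefficient for $e\ge4$. By (iii), it is at least the redundancy coefficient of $q$-ary codes of distance $e+1$, for every $q$. For large $q$, the best known upper bound on that coefficient is $e-2$, due to Yekhanin [6]. So lowering our $e-1$ by more than one would improve the record for that classical problem. Also, the additive constant in (b) is very large, and our algorithms are slower than the near-linear ones of [3].

**Sources of ideas.** Our constraint on periodic substrings extends the one in [1]. Hashing short blocks and protecting the hashes by an outer code follows [3]. Section 4 applies a Varshamov–Tenengolts sum [7] to an indicator vector, as in [8]. The indicated positions are chosen by a local rule that ignores periodic windows, as in the synchronizing sets of [9]. Section 5 uses Varshamov's greedy argument [10] and Behrend's sphere argument [11]. For isolated errors over a fixed alphabet, coefficient 1 at distance four is contained in [6]; part (d) needs a growing alphabet and adjacent pairs of errors. A $\log\log n$ lower bound for a different multiple-read channel appears in [12].

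## 2. Preliminaries

### 2.1 Insertions

Form the $m\times(n-\sigma)$ array whose $(j,u)$ entry is $x_{u+s_j}$. Head $j$ outputs the first $s_j$ bits of $x$, then row $j$ with the columns in $D$ removed, then the last $\sigma-s_j$ bits of $x$. An insertion in the sense of [3] inserts an arbitrary column into this array. A sticky insertion in the sense of [1] repeats a column.

Suppose $x\ne x'$ give the same outputs after at most $k$ insertions and deletions each. Then they have the same first $\sigma$ bits and the same last $\sigma$ bits. Their arrays, as sequences of columns, are at insertion–deletion distance at most $2k$. As in Levenshtein's argument [7], the arrays therefore have a common subsequence of $n-\sigma-k$ columns. So $x$ and $x'$ are confusable using exactly $k$ deletions each.

Hence every $m$-head $k$-deletion code also corrects $k$ mixed errors, a case treated separately in [3]. The same argument shows that "at most $k$" and "exactly $k$" deletions define the same codes. From now on we consider only deletions.

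### 2.2 The alignment of a confusable pair

From here through Section 6, the spacing $t$ satisfies (1), so $t=\Theta(\log n)$.

Let $x,x'$ be confusable through $D,D'$. Comparing output lengths gives $|D|=|D'|$. Let $\pi:\mathbb Z\setminus D'\to\mathbb Z\setminus D$ be the increasing bijection that fixes every integer outside $[n-\sigma]$. Define
$$g(u)=\pi(u)-u\quad(u\notin D'),\qquad g(u)=*\quad(u\in D').$$
The numerical values of $g$ lie in $[-k,k]$. Equality of the two outputs of head $j$ says that
$$x'_i=x_{i+g(i-jt)}\qquad\text{whenever } i\in[n],\ g(i-jt)\ne *. \tag{2}$$

Put $U=\{u:g(u)\ne0\}$, so that $D'\subseteq U\subseteq[n-\sigma]$. Put $H=\{i:x_i\ne x_i'\}$. By (2),
$$i\in H\ \Longrightarrow\ i,\ i-t,\ \dots,\ i-(m-1)t\in U. \tag{3}$$

An *excursion* is a maximal interval $I\subseteq U$. Both neighbours of $I$ are fixed by $\pi$, so $\pi$ maps $I\setminus D'$ onto $I\setminus D$. Hence $|I\cap D|=|I\cap D'|$, and we call this number the *weight* of $I$. The weight is positive, since otherwise $\pi$ would fix $I$ pointwise. The weights sum to at most $k$, so there are at most $k$ excursions.

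Suppose $I=[a,b]$ has weight one, with $I\cap D=\{\delta\}$ and $I\cap D'=\{\delta'\}$. A point of $I$ to the left of both $\delta$ and $\delta'$, or to the right of both, would be fixed by $\pi$. So $\{\delta,\delta'\}=\{a,b\}$. After possibly exchanging $x$ and $x'$, (2) gives
$$x'_{u+jt}=x_{u+jt+1}\qquad(a\le u<b,\ \ 0\le j<m). \tag{4}$$

## 3. Localizing the differences

We say that $x$ has *period* $p\ge 1$ on an interval if $x_i=x_{i+p}$ whenever $i$ and $i+p$ both lie in it. A subset of $[n]$ is *patterned for $x$* if it is a union of at most $3km$ disjoint intervals, on each of which $x$ has a period at most $k$. The intersection of a patterned set with an interval is patterned.

Put
$$\Lambda=(m-1)(t-k),\qquad W=(2k+4m)t .$$
Call $x$ *good* if every patterned set of diameter at most $W$ has fewer than $\Lambda$ elements.

**Lemma 3.** All but an $o(1)$ fraction of the words are good.

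*Proof.* There are $O(nW^{6km})$ ways to choose the intervals and periods of a set of diameter at most $W$. A random word has a given period $p\le k$ on a given interval of $\ell$ points with probability at most $2^{k-\ell}$. These events are independent for disjoint intervals. By (1), the fraction of words that are not good is therefore
$$O(nW^{6km}2^{-\Lambda})=O\big((\log n)^{-km}\big).\qquad\square$$

In the rest of this section, $x$ is good and $x'$ is confusable with $x$.

**Lemma 4.**

1. Every excursion has fewer than $t$ points.
2. If $J$ is an interval of diameter at most $3mt$, then $U\cap J$ meets fewer than $(1-\frac1m)t+k$ residue classes modulo $t$.

*Proof.* Let $P$ be the set of all $i$ for which the vector $\big(g(i-jt)\big)_{0\le j<m}$ has both a zero entry and an entry outside $\{0,*\}$. Then $P\subseteq[n]$.

We first show that $P$ is patterned. If $g(u)\ne g(u+1)$, then $u\in D'$, or $u+1\in D'$, or $\pi(u)+1\in D$. So $g$ changes value at most $3k$ times, and the vector changes at most $3km$ times. Thus $P$ is a union of at most $3km$ disjoint intervals on which the vector is constant. On such an interval, let $p\notin\{0,*\}$ be an entry of the vector. Two applications of (2) give $x_i=x_i'=x_{i+p}$ throughout the interval. So $x$ has period $|p|\le k$ there.

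Call a residue class *clean* if it misses $D'$. At most $k$ classes are not clean. For $v\in U$ in a clean class, the definition of $P$ gives
$$v-t\notin U\ \Longrightarrow\ v,\ v+t,\ \dots,\ v+(m-2)t\in P, \tag{5}$$
$$v+t\notin U\ \Longrightarrow\ v+(m-1)t\in P. \tag{6}$$

*Part 1.* Suppose some excursion has at least $t$ points, and take the leftmost one. Let $u$ be one of its first $t$ points, lying in a clean class. Each earlier excursion contains at most one of $u-t,u-2t,\dots$. Hence there is $v=u-ht$, with $0\le h<k$, such that $v\in U$ and $v-t\notin U$. By (5), this gives $m-1$ points of $P$ in the class of $u$.

There are at least $t-k$ choices of $u$, all in different classes. We obtain at least $\Lambda$ points of $P$ in an interval of diameter at most $(k+m)t\le W$. This contradicts goodness.

*Part 2.* By Part 1, each class contains at most $k$ points of $U$. Suppose $U\cap J$ meets $w$ classes. In each of these that is clean, choose $u\in U\cap J$. Extend it to a maximal progression $v,v+t,\dots,v'$ in $U$, so that $v'-v<kt$. Applying (5) to $v$ and (6) to $v'$ gives $m$ distinct points of $P$ in this class.

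All the points obtained lie in $[\min J-kt,\ \max J+(k+m)t]$, which has diameter at most $W$. Hence $m(w-k)<\Lambda<(m-1)t$. $\square$

**Lemma 5.** The set $H$ is covered by at most $e$ intervals of $mt$ points.

*Proof.* Let $i_1=\min H$. As long as possible, let $i_{s+1}$ be the least element of $H$ that is at least $i_s+mt$. The intervals $[i_s,i_s+mt)$ cover $H$.

By (3), all the points $i_s-jt$ with $0\le j<m$ lie in $U$. They are pairwise at least $t$ apart, so by Lemma 4 they lie in distinct excursions. Hence there are at most $k/m$ indices $s$. $\square$

**Proof of Theorem 1(a).** If $k<m$, then $e=0$, and Lemma 5 would give $H=\emptyset$. So no good word is confusable with any other word. Take the set of all good words as the code, and apply Lemma 3. $\square$

When $k<2m$, a single excursion of weight one accounts for all the differences.

**Lemma 6.** Let $k<2m$. After possibly exchanging $x$ and $x'$, there is an interval $[a,b]\subseteq[n-\sigma]$ such that (4) holds and
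$$b-a<\Big(1-\frac1m\Big)t+k,\qquad H\subseteq\bigcup_{j=0}^{m-1}[a+jt,\,b+jt]. \tag{7}$$

*Proof.* Let $i_1=\min H$. By Lemma 5, $H\subseteq[i_1,i_1+mt)$. Apply Lemma 4 to $J=[i_1-mt,\ i_1+(m+1)t]$. Since $t$ is large, some residue class misses $U\cap J$. Choose $c$ in this class with $c\le i_1<c+t$, and put
$$B_\rho=[c+\rho t,\ c+(\rho+1)t).$$

The points $c+\rho t$ with $1-m\le\rho\le m+1$ lie in $J$, hence outside $U$. So for $1-m\le\rho\le m$, the set $U\cap B_\rho$ is a union of whole excursions. Let $k_\rho$ be their total weight.

Let $h\in[0,m]$ be the largest index such that $B_h$ meets $H$. Apply (3) to $i_1\in B_0$ and to a point of $H\cap B_h$. This gives $k_\rho\ge1$ for all
$$\rho\in[1-m,0]\cup[h+1-m,h]=[1-m,h].$$
Thus $m+h\le k$, and so $h\le m-1$.

If all the $m-h$ indices $\rho\in[h+1-m,0]$ had $k_\rho\ge2$, the total weight would be at least $(m+h)+(m-h)=2m>k$. So one of them has $k_\rho=1$. Then $U\cap B_\rho$ is a single excursion $[a,b]$ of weight one. It satisfies (4), and Lemma 4 bounds its length.

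Finally, any $i\in H$ lies in some $B_{\rho'}$ with $0\le\rho'\le h$. Then $j=\rho'-\rho$ lies in $[0,m-1]$, and (3) gives $i-jt\in U\cap B_\rho=[a,b]$. $\square$

## 4. The range $m\le k<2m$

**Proposition 7.** There is a function $\Phi$ on $\{0,1\}^n$, taking $O(t)$ values, such that $\Phi(x)\ne\Phi(x')$ whenever $x\ne x'$ satisfy (4) and (7).

Theorem 1(b) follows. By Lemma 6, the good words with a given value of $\Phi$ form a code. By Lemma 3, the largest such code has $\Omega(2^n/\log n)$ words.

The difficulty is that up to $m$ intervals shift at once. A separate checksum for each would cost $m\log\log n$ bits, while in a single ordinary checksum their contributions can cancel. We prevent cancellation by summing over a sparse set of positions, with weights that grow geometrically.

### 4.1 Markers

Define the constants
$$K=2m5^m,\qquad R=K4^K,\qquad E=51mK5^m,\qquad Q=2E+2R+10 .$$

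Extend every word by zeros in both directions. The *window* at $u$ is $x_{u-2K+1}\cdots x_u$. Its *score* $\tau_u$ is $0$ if it has a period less than $K$. Otherwise $\tau_u$ is one plus its value as a binary number.

Call $u$ a *marker* of $x$ if $\tau_u>\tau_v$ for all $v$ with $0<|u-v|<K$. All markers lie in $[1,n+2K]$.

**Lemma 8.**

1. Distinct markers of a word are at least $K$ apart.
2. Whether $u$ is a marker is decided by a translation-invariant rule from the bits $x_i$ with $u-3K<i<u+K$.
3. If $x$ and $x'$ first differ at position $i$, then one of them has a marker within distance $R$ of $i$.

*Proof.* Parts 1 and 2 are immediate from the definition.

For Part 3, suppose the windows of $x$ and $x'$ at $i$ had periods $p<K$ and $p'<K$ respectively. Then
$$x_i=x_{i-p}=x'_{i-p}=x'_{i-p-p'}=x_{i-p-p'}=x_{i-p'}=x'_{i-p'}=x'_i,$$
a contradiction. So $\tau_i>0$ in one of the two words. We work in that word.

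If $\tau_u>0$ and $u$ is not a marker, then $\tau_v\ge\tau_u$ for some $v$ with $0<|u-v|<K$. Equality would make the two windows equal, and so give them period $|u-v|$. Hence $\tau_v>\tau_u$. Scores are at most $4^K$. Starting from $i$, we therefore reach a marker in fewer than $4^K$ steps, each of length less than $K$. $\square$

### 4.2 The function $\Phi$

Define $\omega$ on the integers $u\ge-t$ by
$$\omega(-t)=0,\qquad \omega(u+1)-\omega(u)=5^{\,1+\lfloor u/t\rfloor}.$$
Let $\mathcal F$ consist of the $2m^2$ sets
$$\Big\{u\in\mathbb Z:\ \Big\lfloor \frac ut-\frac{s}{2m}\Big\rfloor\equiv j \pmod m\Big\},\qquad 0\le s<2m,\quad 0\le j<m .$$

List the markers of $x$ as $p_1<p_2<\cdots$, and call $\nu$ the *rank* of $p_\nu$. The value $\Phi(x)$ consists of three kinds of checks.

- **(C1)** For each $\Gamma\in\mathcal F$, the number of markers in $\Gamma$, modulo $Q$.
- **(C2)** The sum $\sum_\nu\omega(p_\nu)$, modulo $5^{m+1}t+1$.
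- **(C3)** For each $\Gamma\in\mathcal F$ and each $\rho\in\mathbb Z_Q$, the vector
$$\sum_{\nu\equiv\rho\ (\mathrm{mod}\ Q),\ \ p_\nu\in\Gamma}\big(p_\nu,\ x_{p_\nu-R},\dots,x_{p_\nu+R}\big)\ \in\ \mathbb Z_Q^{2R+2}.$$

Checks (C1) and (C3) take $O(1)$ values, so $\Phi$ takes $O(t)$ values.

### 4.3 Proof of Proposition 7

Suppose $x\ne x'$ satisfy (4) and (7), and $\Phi(x)=\Phi(x')$. Write $p'_\nu$ for the markers of $x'$. Put $\ell=b-a$, $a_j=a+jt$ and $b_j=b+jt$, and define
$$Z_j=[a_j-K,\ b_j+3K]\ \subseteq\ Z_j^+=[a_j-R,\ b_j+R]\qquad(0\le j<m).$$
By Lemma 8(2), the two words have the same markers outside $\bigcup_j Z_j$.

For large $n$, (7) gives $\ell+2R<(1-\frac1{2m})t$. So $Z_0^+\subseteq[c,c+t)$, where $c$ is the largest multiple of $t/(2m)$ not exceeding $a-R$. It follows that:

$(\ast)$ For each $j$, some $\Gamma\in\mathcal F$ contains $Z_j^+$ and is disjoint from every other $Z_{j'}^+$.

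We distinguish a *short case*, $\ell\le2E$, and a *long case*, $\ell>2E$. In the short case, $|Z_j^+|<Q$. In the long case $\ell>4K$, and we split $Z_j$ into three parts, slightly differently for the two words.

| | Left | Middle | Right |
|---|---|---|---|
| $x$ | $[a_j-K,\ a_j+3K-1]$ | $[a_j+3K,\ b_j-K]$ | $[b_j-K+1,\ b_j+3K]$ |
| $x'$ | $[a_j-K,\ a_j+3K-2]$ | $[a_j+3K-1,\ b_j-K-1]$ | $[b_j-K,\ b_j+3K]$ |

By (4) and Lemma 8(2), the map $u\mapsto u-1$ is a bijection from the middle markers of $x$ to those of $x'$. Let $N_j$ be their number. By Lemma 8(1), $N_j\le\ell/K$. Each left part contains at most 4 markers. The right parts contain at most 4 and 5 markers respectively.

**Step 1: the two words have equally many markers in each $Z_j$.**

By (C1) and $(\ast)$, the two counts are congruent modulo $Q$. They differ by less than $Q$ in the short case, and by at most 9 in the long case. So they are equal.

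Consequently, a marker outside $\bigcup_jZ_j$ has the same rank in both words. Also, $p_\nu\in Z_j^+$ if and only if $p'_\nu\in Z_j^+$.

**Step 2: each $Z_j^+$ contains at most $Q$ markers of $x$, and $|p_\nu-p'_\nu|<Q$ for all $\nu$.**

In the short case this follows from Step 1 and $|Z_j^+|<Q$. Consider the long case.

Let $\varepsilon_j$ be the number of left markers of $x$ in $Z_j$ minus the number for $x'$. Then $|\varepsilon_j|\le4$. By Step 1, $\varepsilon_j$ is also the number of right markers of $x'$ minus the number for $x$.

Let $\mu=\omega(a-K+1)-\omega(a-K)$, which is a power of 5. Put
$$\tilde\omega(u)=\big(\omega(u)-\omega(a-K)\big)/\mu .$$
The interval $[a-K,\ a-K+mt]$ contains all the $Z_j$. On it, $\tilde\omega$ is integer-valued, with increments between $1$ and $5^m$. Put $\Omega=\tilde\omega(b)-\tilde\omega(a)$. The increments on $Z_0$ are 1 or 5, and a shift by $t$ multiplies each increment by 5. Hence
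$$\ell\le\Omega\le5\ell,\qquad \tilde\omega(b_j)-\tilde\omega(a_j)=5^j\Omega .$$

Let $\Delta=\sum\big(\tilde\omega(p'_\nu)-\tilde\omega(p_\nu)\big)$, summed over the ranks with $p_\nu\in\bigcup_j Z_j$. The middle markers contribute $-S$ to $\Delta$, where
$$\sum_jN_j\ \le\ S\ \le\ 5^m\cdot\frac{m\ell}{K}=\frac\ell2 .$$
There are at most $17m$ left and right markers in the two words together. Replace each left marker by $a_j$ and each right marker by $b_j$. Each moves by at most $3K$, so $\Delta$ changes by at most $17m\cdot3K\cdot5^m=E$. Therefore
$$\Delta=\Omega\sum_{j=0}^{m-1}\varepsilon_j5^j-S+\theta,\qquad|\theta|\le E<\ell/2. \tag{8}$$

In particular, $|\Delta|<5\ell(5^m-1)+\ell<5^{m+1}t$. Check (C2) says that $\mu\Delta\equiv0$ modulo $5^{m+1}t+1$. Since $\mu$ is coprime to this modulus, $\Delta=0$.

Now $|\theta-S|<\ell\le\Omega$, so (8) forces $\sum_j\varepsilon_j5^j=0$. The first nonzero $\varepsilon_j$ would then be divisible by 5. Since $|\varepsilon_j|\le4$, every $\varepsilon_j$ is zero. By (8) again, $\sum_jN_j\le S=\theta\le E$.

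Thus $Z_j^+$ contains at most $E$ middle markers of $x$, and it has only $2R+4K$ points outside the middle part. So it contains at most $E+2R+4K\le Q$ markers of $x$.

Since $\varepsilon_j=0$, markers of equal rank in $Z_j$ are both left, both middle, or both right. So they are at most $4K<Q$ apart. Outside the $Z_j$, markers of equal rank coincide. This proves Step 2.

**Step 3: the contradiction.**

Let $i$ be the first position where $x$ and $x'$ differ, say $i\in[a_j,b_j]$. By Lemma 8(3), one of the words has a marker within distance $R$ of $i$. This marker lies in $Z_j^+$. Let $\nu$ be its rank.

Apply (C3) with $\rho\equiv\nu$ and with the set $\Gamma$ given by $(\ast)$ for this $j$. A marker in $\Gamma\setminus Z_j^+$ is at distance more than $R$ from $H$ and has the same rank in both words. So it contributes equally to the two sums.

By Step 2, the ranks occurring in $Z_j^+$ are at most $Q$ consecutive integers. Only $\nu$ among them is congruent to $\rho$. Hence the terms of rank $\nu$ in the two sums are equal.

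Their first coordinates give $p_\nu\equiv p'_\nu\pmod Q$, so $p_\nu=p'_\nu$ by Step 2. The other coordinates show that $x$ and $x'$ agree on $[p_\nu-R,\ p_\nu+R]$. This interval contains $i$, a contradiction. $\square$

## 5. The range $k\ge2m$

### 5.1 Reduction to sparse integer vectors

Cut $[n]$ into $N\le n$ consecutive blocks of length $mt$, the last possibly shorter.

For each block length, form a graph on the binary words of that length. Join two distinct words if they can be made equal by deleting at most $3k$ symbols from each. The maximum degree is $(\log n)^{O(1)}$. So the graph has a greedy proper colouring with colours in $\{0,\dots,q-1\}$, where $2\le q=(\log n)^{O(1)}$.

Let $\chi_i(x)$ be the colour of the $i$th block of $x$. Define $y(x)\in\mathbb Z^N$ by
$$y_i(x)=\begin{cases}\chi_i(x),& i\text{ even},\\ q\,\chi_i(x),& i\text{ odd}.\end{cases}$$

Call a nonzero vector $c\in\mathbb Z^N$ *admissible* if $|c_i|<q^2$ for all $i$, and its support can be partitioned into at most $e$ *groups* such that:

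- each group is a single index or two consecutive indices;
- the sum of $c$ over each group is nonzero.

**Lemma 9.** If $x$ is good and $x'$ is confusable with $x$, then $c=y(x)-y(x')$ is admissible.

*Proof.* In any block $B$, all but at most $3k$ positions $i$ satisfy $i\notin D'$ and $\pi(i)\in B$. By (2) with $j=0$, the restrictions of $x$ and $x'$ to $B$ are therefore equal or adjacent in the graph. So $c_i\ne0$ exactly when block $i$ meets $H$.

By Lemma 5, the support of $c$ is covered by at most $e$ pairs of consecutive indices. Assign each index of the support to one pair containing it. This gives the groups.

In a group of size two, one entry is a nonzero multiple of $q$ and the other has absolute value less than $q$. So their sum is nonzero. $\square$

Suppose $\Psi$ is a homomorphism from $\mathbb Z^N$ to a finite abelian group $G$ that vanishes on no admissible vector. By Lemma 9, the good words with a given value of $\Psi(y(x))$ form a code. By Lemma 3, the largest such code has redundancy at most $\log|G|+o(1)$. It remains to construct $\Psi$.

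### 5.2 Proof of Theorem 1(c)

For each $i$, at most $X=N^{e-1}(2q^2)^{2e}$ admissible vectors have their last nonzero entry at $i$. Indeed, one group lies in $\{i-1,i\}$, each other group lies in one of at most $N$ pairs, and there are at most $2e$ entries to choose.

Take a prime $p$ with $X<p\le2X$, and choose $\alpha_1,\dots,\alpha_N\in\mathbb F_p$ in order. Let $c$ be admissible with last nonzero entry at $i$. Since $c_i\not\equiv0\pmod p$, exactly one value of $\alpha_i$ gives $\sum_{j\le i}c_j\alpha_j=0$. Fewer than $p$ values are excluded in this way, so we can choose $\alpha_i$ avoiding all of them.

Then $\Psi(c)=\sum_ic_i\alpha_i$ vanishes on no admissible vector, and $\log p\le(e-1)\log n+O(\log\log n)$. $\square$

### 5.3 Proof of Theorem 1(d)

Here $e=3$. Put
$$d=\Big\lceil\sqrt{\log n/\log\log n}\,\Big\rceil,\qquad M=\lceil n^{1/d}\rceil,\qquad T=6q^2,\qquad L=4T+5 .$$
An admissible vector $c$ has at most six nonzero entries, and $\sum_i|c_i|\le T$.

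The grid $[M]^d$ has a Hamiltonian path: by induction on $d$, traverse successive layers in alternating directions. So we can choose distinct points $v_1,\dots,v_N\in[M]^d$ with $\|v_{i+1}-v_i\|=1$ in the Euclidean norm.

Take a prime $p$ with $L^d<p\le2L^d$, and fix an injection $\mathbb Z_L^d\to\mathbb F_p$. Let $\beta_i$ be the image of $v_i\bmod L$.

The map $\Psi(c)$ consists of
$$\sum_ic_i \bmod (T+1),\qquad \sum_ic_iv_i \bmod (TM+1),\qquad\sum_ic_i\|v_i\|^2 \bmod (TdM^2+1), \tag{9}$$
together with
$$\sum_ic_i\beta_i^{\,s}\in\mathbb F_p\qquad(s=0,1,\dots,5). \tag{10}$$
The middle sum in (9) is reduced coordinatewise, and $0^0=1$. The target group satisfies
$$\log|G|=(d+2)\log M+O(d\log\log n)=\log n+O\big(\sqrt{\log n\,\log\log n}\big).$$

Suppose $c$ is admissible and $\Psi(c)=0$. Each sum in (9) is smaller in absolute value than its modulus, so it vanishes over $\mathbb Z$. Expanding the square gives
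$$\sum_ic_i\|v_i-z\|^2=0\qquad\text{for every }z\in\mathbb R^d. \tag{11}$$

The group sums $C_b$ are nonzero integers with total zero, and there are at most three of them. So one has the opposite sign to all the others. After renumbering, and negating $c$ if necessary, we have $C_1<0$ and $C_b\ge1$ for all $b>1$.

For each group $b$, let $z_b$ be one of its points $v_i$. Put $\delta=\max_b\|z_b-z_1\|$. If $i$ is in group $b$, then $\|v_i-z_b\|\le1$, so
$$\big|\,\|v_i-z_1\|^2-\|z_b-z_1\|^2\,\big|\le2\delta+1 .$$
Taking $z=z_1$ in (11) now gives
$$\delta^2\le\sum_{b>1}C_b\|z_b-z_1\|^2\le T(2\delta+1).$$
Hence $\delta<2T+1$.

All points $v_i$ with $c_i\ne0$ therefore lie within distance $2T+2$ of $z_1$. They are distinct modulo $L$, so the corresponding $\beta_i$ are distinct. There are at most six of them, so the Vandermonde system (10) forces $c\equiv0\pmod p$. Since $|c_i|<q^2<p$, we get $c=0$, a contradiction. $\square$

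## 6. Encoding and decoding

Each of our codes consists of the good words on which certain checks take prescribed values. In (a) there are no checks. The colourings are defined on at most $2^{mt}=n^{O(1)}$ words. They, the primes, and the elements $\alpha_i,v_i,\beta_i$ can all be computed in polynomial time.

Membership in the code can be tested in one left-to-right scan. The scan stores the current position, the last $O(\log n)$ bits, the partial checks and, in (b), the number of markers so far modulo $Q$. Goodness is tested on the stored bits, since it is a condition on windows of length $W+1=O(\log n)$.

Thus the code is accepted by a layered automaton with polynomially many states and efficiently computable transitions. Counting paths by dynamic programming finds the most frequent check value. The same counts convert between a codeword and its lexicographic index in polynomial time. This is enumerative coding [13].

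To decode, list the polynomially many words of length $n$ within $k$ insertions and deletions of the output of head 0. For each one that is a codeword, try all the polynomially many error patterns. Exactly one codeword is consistent with all the outputs.

Together with Section 2.1, this completes the proof of Theorem 1.

## 7. Lower bounds

Let $S=\{s_0,\dots,s_{m-1}\}$ be any set of offsets with $\sigma\le n/4$, and let $C$ be an $m$-head $k$-deletion code.

### 7.1 Proof of Theorem 2(i)

Let $f(x)$ be the number of occurrences of $10^{\sigma+1}$ in $x$. For a uniformly random $x$, its mean is $\lambda=(n-\sigma-1)2^{-\sigma-2}$. Occurrences at two different positions are either independent or mutually exclusive, so the variance is at most $\lambda$. By Chebyshev's inequality, at most $4\cdot2^n/\lambda$ words have $f(x)<\lambda/2$.

Given an occurrence, let $D$ consist of the position of its first zero. All heads then delete a zero from the same run, so they all output the same word of length $n-1$. Different occurrences in $x$ lie in different runs, and so give different words. Different codewords cannot give the same word.

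Hence $\sum_{x\in C}f(x)\le2^{n-1}$, and at most $2^n/\lambda$ codewords have $f(x)\ge\lambda/2$. Altogether $|C|\le5\cdot2^n/\lambda$. The redundancy is at least $\log(\lambda/5)\ge\log n-\sigma-5$. $\square$

### 7.2 Embedding $q$-ary codes

**Lemma 10.** Let $2\le q\le n/10$ and $\lambda=n2^{-m^2q}/(5m^4)$. Then
$$\frac{|C|}{2^n}\le2^{-r_q(\lceil\lambda/2\rceil,\ e+1)}+\exp(-\lambda/8).$$

*Proof.* For $\sigma<p\le n-\sigma-q$, define
$$F_p=p+[0,q-1]+(S-S)\subseteq[n].$$
Each $F_p$ has at most $m^2q$ points. It meets $F_{p'}$ for at most $2qm^4$ values of $p'$, including $p$ itself. So we can greedily fix at least $(n/2-q)/(2qm^4)\ge n/(5qm^4)$ positions $p$, called *sites*, whose sets $F_p$ are pairwise disjoint.

A site $p$ is *active* in $x$ if $x$ has exactly one 1 in $F_p$, and this 1 is at a position $p+a$ with $0\le a<q$. We call $a$ the *state* of the site.

In a random word, the sites are active independently, each with probability at least $q2^{-m^2q}$. The expected number of active sites is at least $\lambda$. By the Chernoff bound, the fraction of words with fewer than $\lambda/2$ active sites is at most $\exp(-\lambda/8)$.

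Call two words equivalent if they have the same active sites and differ only in the states of those sites. The states identify a class having $N$ active sites with $\{0,\dots,q-1\}^N$.

We claim that distinct equivalent words $x,x'$ are confusable if their states differ on a set $Y$ of at most $e$ sites. Write $a_p,a'_p$ for their states, and put
$$D=\bigcup_{p\in Y}(p+a_p-S),\qquad D'=\bigcup_{p\in Y}(p+a'_p-S).$$
These are subsets of $[n-\sigma]$ of size $m|Y|\le k$.

Let $z$ be obtained from $x$ by changing the 1 at each site of $Y$ to 0. Doing the same to $x'$ also gives $z$. Every head deletes all of these 1s. So the two outputs of head $j$ are $z$ with $D+s_j$ deleted, and $z$ with $D'+s_j$ deleted.

Pair the deleted position $p+a_p+s_j-s_i$ with $p+a_p'+s_j-s_i$. Both lie in the interval $p+s_j-s_i+[0,q-1]\subseteq F_p$, on which $z$ is zero. Thus the two patterns delete the same number of symbols from every run of $z$, and the outputs agree. This proves the claim.

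So $C$ meets each class in a $q$-ary code of distance at least $e+1$. Its density in a class with $N$ active sites is at most $A_q(N,e+1)/q^N$. This ratio is nonincreasing in $N$, because $A_q(N+1,e+1)\le qA_q(N,e+1)$. Summing over the classes proves the lemma. $\square$

**Proof of Theorem 2(ii).** Take $q=\lfloor(\log n)/(2m^2)\rfloor$, so that $\lambda\ge\sqrt n/(5m^4)$. Since $e\ge1$, the Singleton bound gives $r_q(\lceil\lambda/2\rceil,e+1)\ge\log q$. Lemma 10 then gives $|C|/2^n=O(1/\log n)$. $\square$

**Proof of Theorem 2(iii).** Fix $q$ and put $\gamma=2^{-m^2q}/(10m^4)$, so that $\lambda/2=\gamma n$. The Gilbert bound gives $r_q(\lceil\gamma n\rceil,e+1)=O(\log n)$. So for large $n$ the second term in Lemma 10 is smaller than the first. The redundancy is therefore at least $r_q(\lceil\gamma n\rceil,e+1)-1$. By the Hamming bound, this is at least $\lfloor e/2\rfloor\log n-O(1)$. $\square$

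## References

1. Y. M. Chee, H. M. Kiah, A. Vardy, V. K. Vu and E. Yaakobi, *Coding for racetrack memories*, arXiv:1701.06874 (2017). Journal version: IEEE Trans. Inform. Theory 64, no. 11 (2018).
2. Y. M. Chee, R. Gabrys, A. Vardy, V. K. Vu and E. Yaakobi, *Reconstruction from deletions in racetrack memories*, IEEE Information Theory Workshop (2018).
3. J. Sima and J. Bruck, *Correcting $k$ deletions and insertions in racetrack memory*, arXiv:2207.08372 (2022). Journal version: IEEE Trans. Inform. Theory (2023), doi:10.1109/TIT.2023.3279766. Numbering refers to the arXiv version.
4. Z. Ye and G. Ge, *Deletion-correcting codes for the $\ell$-symbol read channel*, arXiv:2606.26434 (2026).
5. E. En Gad, *Polynomially larger deletion codes by linear hashing of substring counts*, arXiv:2609.19493 (2026).
6. S. Yekhanin, *Nonlinear fixed-distance codes via real lifts of moment configurations*, arXiv:2610.19960 (2026).
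7. V. I. Levenshtein, *Binary codes capable of correcting deletions, insertions, and reversals*, Soviet Physics Doklady 10 (1966).
8. J. Sima, N. Raviv and J. Bruck, *Two deletion correcting codes from indicator vectors*, IEEE Trans. Inform. Theory 66 (2020).
9. D. Kempa and T. Kociumaka, *String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure*, STOC (2019).
10. R. R. Varshamov, *Estimate of the number of signals in error correcting codes*, Dokl. Akad. Nauk SSSR 117 (1957).
11. F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Nat. Acad. Sci. USA 32 (1946).
12. J. Chrisnata, H. M. Kiah and E. Yaakobi, *Correcting deletions with multiple reads*, IEEE Trans. Inform. Theory 68 (2022).
13. T. M. Cover, *Enumerative source encoding*, IEEE Trans. Inform. Theory 19 (1973).
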